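\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\medskip}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\val}{\operatorname{val}}

\title{Counting 3-colorings and independent sets\\
in edge-stable graphs with no long induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

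\begin{document}
\maketitle

\begin{abstract}
Huang and Zhou recently showed that 3-colorability of $P_t$-free graphs can be decided in polynomial time for every fixed $t$. We study exact counting in these graphs and prove the following.
\begin{enumerate}
\item For every fixed $t$, list 3-colorings can be counted in polynomial time in $P_t$-free graphs that exclude a fixed half graph as an induced subgraph.
\item For every fixed $t$, the independence polynomial can be computed in polynomial time in every edge-stable class of $P_t$-free graphs. No bound on the clique number is needed.
\end{enumerate}
Both statements follow from one algorithm, which computes weighted sums of homomorphisms to any fixed graph in which no two vertices have two common neighbors. They yield a complexity dichotomy for both problems in edge-stable $F$-free graphs, for every graph $F$. We are not able to remove the assumption of edge-stability.

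We also show that the exponent must grow almost linearly with $t$, unless the ETH fails. The same reduction proves that \textsc{Independent Set} is \textsf{W[1]}-hard in graphs excluding a clique blow-up of the claw. Assuming $\mathsf{FPT}\neq\mathsf{W[1]}$, this refutes a conjecture of Bonnet, Bousquet, Thomass\'e, and Watrigant.
\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$. We write $P_t$ for the $t$-vertex path. Unless $F$ is a linear forest, it is hard to count the 3-colorings or the independent sets of an $F$-free graph. Every linear forest is an induced subgraph of a path, so $P_t$-free graphs are the decisive case for both problems.

Groenland, Okrasa, Rz\k{a}\.zewski, Scott, Seymour, and Spirkl~\cite{GORSSS} gave subexponential counting algorithms for these graphs. The branching algorithms of Gartland and Lokshtanov~\cite{GL} and of Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR} run in quasipolynomial time, and they adapt to counting because their branches partition the solutions. Rz\k{a}\.zewski~\cite{Rz} proved that \textsc{3-Coloring} of $P_t$-free graphs is \textsf{W[1]}-hard with parameter $t$. Thus the best one can expect is a polynomial whose degree depends on $t$. Very recently Huang and Zhou~\cite{HZ} achieved this for finding a list 3-coloring, even one of minimum cost.

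Their algorithm does not count. It covers the colorings by polynomially many simpler instances, and a coloring may belong to many of them. Overlaps are harmless in optimization, but removing them by inclusion--exclusion produces exponentially many terms. This leaves the question of whether exact counting in $P_t$-free graphs takes polynomial time.

\paragraph{Our results.}
We answer this question for every $t$ under one additional assumption. A \emph{ladder of order $\ell$} in a graph consists of vertices $x_1,\ldots,x_\ell$ and $y_1,\ldots,y_\ell$ such that $x_iy_j$ is an edge if and only if $i\le j$. If these $2\ell$ vertices are distinct and there are no other vertices or edges, the graph is a \emph{half graph}. A class is \emph{edge-stable} if its ladders have bounded order.

Edge-stable graphs with no long induced paths may be dense, have large cliques, and have unbounded clique-width. Examples are complements of graphs of bounded degree and bipartite complements of point--line incidence graphs. Another example is obtained from any bipartite graph by subdividing each edge once and making the two original sides complete to each other.

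Call a graph $H$, possibly with loops, \emph{square-free} if any two distinct vertices have at most one common neighbor. A vertex with a loop is its own neighbor. For weights $w\colon V(G)\times V(H)\to\mathbb{Q}$, let
\[
 \hom_w(G,H)=\sum_{\phi}\ \prod_{v\in V(G)}w(v,\phi(v)),
\]
where $\phi$ ranges over the homomorphisms from $G$ to $H$. Lists are expressed by zero weights.

\begin{theorem}\label{thm:main}
Fix integers $t,\ell$ and a square-free graph $H$. Given a $P_t$-free graph $G$ with no ladder of order $\ell$, and weights $w$, the number $\hom_w(G,H)$ can be computed in deterministic polynomial time.
\end{theorem}

The triangle is square-free, and so is an edge with a loop at one end. These two targets give 3-colorings and independent sets, respectively.

\begin{corollary}\label{cor:dicho}
Let $F$ be a fixed graph.
\begin{enumerate}
\item If $F$ is a linear forest, then list 3-colorings can be counted in polynomial time in $F$-free graphs that exclude any fixed half graph as an induced subgraph. Moreover, the independence polynomial can be computed in polynomial time in every edge-stable class of $F$-free graphs.
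\item Otherwise, both problems are \textsf{NP}-hard in some edge-stable class of $F$-free graphs.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} falls short of the statement we would like to have, namely the same conclusion without any bound on ladders. That problem remains open. Our proof needs the bound in Lemmas~\ref{lem:good}--\ref{lem:sunflower}.

The reduction in~\cite{Rz} is built from large half graphs, so it says nothing about our setting. We show that the exponent has to depend on $t$ here too. Let $K_{1,3}(c)$ be the graph obtained from the claw by substituting a clique of size $c$ for each vertex.

\begin{theorem}\label{thm:hard}
Deciding whether a graph has an independent set of size $k$ is \textsf{W[1]}-hard with parameter $k$, even for graphs that are $P_{2k+1}$-free, are $K_{1,3}(4)$-free, and have no ladder of order $33$. Under the ETH, it cannot be done for these graphs in time $f(k)\cdot n^{o(k/\log k)}$ for any computable $f$.
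\end{theorem}

Bonnet, Bousquet, Thomass\'e, and Watrigant~\cite{BBTW} conjectured that \textsc{Independent Set} is fixed-parameter tractable whenever a clique blow-up of a subdivided claw is excluded. By Theorem~\ref{thm:hard}, this fails already for the claw, unless $\mathsf{FPT}=\mathsf{W[1]}$.

\paragraph{Our techniques.}
The outer structure of the algorithm comes from Huang and Zhou~\cite{HZ}. A subproblem is described by boundedly many constraints, which we call \emph{tests}. When the description becomes too long, a few new tests separate the old ones, and each resulting component forgets a constant fraction of them. The minimax argument in Lemma~\ref{lem:separation} and the forgetting step in Lemma~\ref{lem:forget} are adaptations of theirs.

The new step replaces the cover of the solutions by an exact signed identity with polynomially many terms. We use tests on \emph{limit neighborhoods}, which are sets that look like the neighborhood of a vertex on every small set of vertices. Among sufficiently many separating tuples of tests, many are close to a common limit. This limit separates almost equally well and has larger rank, while the rank is bounded. If the tuples are ordered by decreasing rank, the cancellation behind Lyubeznik's resolution of a monomial ideal~\cite{Ly} then removes all large terms from the inclusion--exclusion formula. The remaining terms are again described by few tests, so the recursion closes.

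The tools concerning ladders are finite forms of ideas from stability theory~\cite{Sh,MS}. Representing a set by a short majority vote follows Moran and Yehudayoff~\cite{MY}.

\section{Preliminaries}

\paragraph{Graph theory.}
The input graph $G$ is simple, with vertex set $V$ of size $n$. We write $N(v)$ for open neighborhoods in $G$ and $N_H(a)$ for neighborhoods in $H$. Two vertex sets \emph{touch} if they intersect or are joined by an edge. Vertices of $H$ are \emph{colors}, and a \emph{coloring} is a homomorphism to $H$. A \emph{literal} is a pair $(v,a)\in V\times V(H)$.

\paragraph{Set systems.}
All set systems are finite. Sets $Z,Z'$ \emph{agree on} $W$ if $Z\cap W=Z'\cap W$. A ladder of order $\ell$ in a set system consists of points $x_1,\ldots,x_\ell$ and sets $Z_1,\ldots,Z_\ell$ with $x_i\in Z_j$ if and only if $i\le j$. A system without such a ladder has VC-dimension less than $\ell$.

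A set system \emph{shatters a tree of depth $d$} if the inner nodes of the complete binary tree of depth $d$ can be labeled by points with the following property. For each root-to-leaf path, some set contains the labels at which the path turns right and avoids those at which it turns left.

\begin{theorem}[Shelah~\cite{Sh}; see {\cite[Lemma 6.7.9]{Ho}}]\label{thm:tree}
For every $\ell$ there is $d$ such that a set system with no ladder of order $\ell$ shatters no tree of depth $d$.
\end{theorem}

\begin{theorem}[Vapnik and Chervonenkis~\cite{VC}]\label{thm:vc}
For every $D$ and $\delta>0$ there is $s$ with the following property. For every set system of VC-dimension at most $D$ and every probability distribution on its points, there is a nonempty multiset of at most $s$ points in which the relative frequency of each set differs from its probability by less than $\delta$. In particular, this multiset meets every set of probability at least $\delta$.
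\end{theorem}

We also use two standard consequences of the Sauer--Shelah lemma: VC-dimension stays bounded when we pass to the dual system, and when we take unions of boundedly many sets~\cite[Chapter 10]{Mat}. Finally, we use the minimax theorem for finite zero-sum games.

\section{Counting homomorphisms from edge-stable $P_t$-free graphs}

This section contains the proof of Theorem~\ref{thm:main}.

\paragraph{Constants and conventions.}
We may assume that $t\ge3$. A \emph{constant} is a number depending only on $t$, $\ell$, and $H$. Put
\[
 q=|V(H)|,\qquad \eps=\frac1{100qt^3},\qquad u=2(\ell+1).
\]
Let $d$ be given by Theorem~\ref{thm:tree} for ladders of order $\ell+1$. Let $m\ge\ell$ be at least the bound of Theorem~\ref{thm:vc} for $D=\ell$ and $\delta=\eps/2$, and let $k=2t+m$.

Four more constants $h_0,h,R,M$ appear later. The first three do not depend on $M$, and we choose $M$ so that
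\begin{equation}\label{eq:M}
 \frac{\eps M}{8q}>h_0+Rh.
\end{equation}

\paragraph{Limit neighborhoods.}
For $X\subseteq V$, let $\cN(X)$ be the family of sets $Z\subseteq V$ such that, for every set $W$ of at most $m$ vertices, $Z$ agrees on $W$ with $N(y)$ for some $y\in X$. Let $\cZ$ consist of $\cN(V)$ and all sets of size at most one.

Since $m\ge\ell$, the family $\cN(V)$ has no ladder of order $\ell$. Every set of a ladder, except the first, has at least two elements. Hence $\cZ$ has no ladder of order $\ell+1$ and shatters no tree of depth $d$.

A \emph{sample} of $Z$ is a nonempty multiset $Y$ of at most $m$ vertices such that each vertex of $Z$ is adjacent to at least a $(1-\eps)$-fraction of $Y$, and each other vertex is adjacent to at most an $\eps$-fraction of $Y$. Note that $Y$ determines $Z$.

\begin{lemma}\label{lem:sample}
Every $Z\in\cN(X)$ has a sample contained in $X$. The family $\cN(X)$, with such samples, can be listed in polynomial time.
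\end{lemma}
\begin{proof}
The sets $N(y)\triangle Z$, for $y\in X$, form a system of VC-dimension at most $\ell$. Let $\mu$ be a distribution on $V$. By Theorem~\ref{thm:vc}, some set $W$ of at most $m$ vertices meets all of these sets that have measure at least $\eps/2$. Choosing $y\in X$ so that $N(y)$ agrees with $Z$ on $W$, we get $\mu(N(y)\triangle Z)<\eps/2$.

By the minimax theorem, there is a random $y\in X$ such that each vertex lies in $N(y)\triangle Z$ with probability at most $\eps/2$. Applying Theorem~\ref{thm:vc} to this distribution and the sets $N(v)\cap X$ gives a sample. To list $\cN(X)$, try all multisets of size at most $m$ and check the definitions.
\end{proof}

\begin{lemma}\label{lem:good}
Let $\mu$ be a measure on $V$, let $\mu(X)>0$, and let $0<\gamma\le1/(2m)$. There are $X'\subseteq X$ with $\mu(X')\ge\gamma^d\mu(X)$ and $Z\in\cN(X)$ such that
\[
 \mu(X'\setminus N(v))<\gamma\mu(X')\ \text{ for }v\in Z,
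 \qquad
 \mu(X'\cap N(v))<\gamma\mu(X')\ \text{ for }v\notin Z.
\]
\end{lemma}
\begin{proof}
Say that $v$ \emph{splits} $X'$ if both $X'\cap N(v)$ and $X'\setminus N(v)$ have measure at least $\gamma\mu(X')$. Split $X$ recursively. If this could be done $d$ times along every branch, the neighborhoods of vertices of $X$ would shatter a tree of depth $d$. So we reach a set $X'$ of measure at least $\gamma^d\mu(X)$ that no vertex splits, and the displayed conditions define $Z$. For any $W$ of size at most $m$, the vertices $y\in X'$ for which $N(y)$ disagrees with $Z$ on $W$ have measure at most $m\gamma\mu(X')<\mu(X')$. Thus $Z\in\cN(X)$.
\end{proof}

Let $\cZ_0=\cZ$. Let $\cZ_{j+1}$ consist of the sets $Z\in\cZ$ such that, for every set $W$ of at most $d$ vertices, some member of $\cZ_j\setminus\{Z\}$ agrees with $Z$ on $W$. By induction, $\cZ_{j+1}\subseteq\cZ_j$. The \emph{rank} of $Z$ is the largest $j$ with $Z\in\cZ_j$.

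\begin{lemma}\label{lem:rank}
We have $\cZ_d=\emptyset$, so all ranks are less than $d$.
\end{lemma}
\begin{proof}
Otherwise we build a shattered tree of depth $d$. At each node of depth $j$ we keep a set $Z\in\cZ_{d-j}$ that is consistent with the path to this node. If $j<d$, choose $Z'\in\cZ_{d-j-1}\setminus\{Z\}$ that agrees with $Z$ on the labels of the proper ancestors. Label the node by a vertex of $Z\triangle Z'$, and pass $Z$ and $Z'$ to the appropriate children.
\end{proof}

A set $Z^*$ is a \emph{center} of a sequence of sets $Z_1,\ldots,Z_p$ if every vertex belongs to fewer than $u$ of the sets $Z_i\triangle Z^*$. In that case, for every $W\subseteq V$,
\begin{equation}\label{eq:center}
 \text{all but at most $u|W|$ of the sets $Z_i$ agree with $Z^*$ on $W$.}
\end{equation}

\begin{lemma}\label{lem:sunflower}
For all $h$ and $p$ there is $R_0=R_0(h,p,\ell)$ such that every sequence of $R_0$ tuples from $\cZ^h$ has a subsequence of length $p$ with a center in each coordinate.
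\end{lemma}
\begin{proof}
For each subsequence of length $\ell+1$ and each coordinate, record which membership patterns in $\{0,1\}^{\ell+1}$ are realized by vertices. By Ramsey's theorem, there is a subsequence of length $p$ on which this record is constant.

Suppose that in some coordinate the membership pattern of a vertex has at least $u$ zeros and at least $u$ ones. Consider its shortest prefix with $\ell+1$ equal symbols. More than $\ell+1$ opposite symbols follow, so the pattern has a subsequence $0^{\ell+1}1^{\ell+1}$ or $1^{\ell+1}0^{\ell+1}$. In the first case, each pattern $0^{i}1^{\ell+1-i}$ is realized on some subsequence of length $\ell+1$, and hence on every one. This gives a ladder of order $\ell+1$ in $\cZ$. The second case is symmetric.

So in each coordinate, each vertex has fewer than $u$ zeros or fewer than $u$ ones. The vertices with fewer than $u$ zeros form a center.
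\end{proof}

\paragraph{Tests and states.}
A \emph{test} forbids a set of literals. There are two kinds.
\begin{itemize}
\item A \emph{point test} $(Z,a)$ has $|Z|\le1$. It forbids $(v,c)$ for all $v\in Z$ and $c\ne a$.
\item A \emph{neighborhood test} $(Z,a)$ has $Z\in\cN(V)$ and comes with a sample of $Z$. It forbids $(v,c)$ for all $v\in Z$ and $c\notin N_H(a)$.
\end{itemize}
The \emph{type} of a test is its kind together with the color $a$. Its rank is the rank of $Z$. A coloring $\phi$ \emph{satisfies} a test if no literal $(v,\phi(v))$ is forbidden by it. A test \emph{hits} a set of literals if it forbids one of them.

There are polynomially many tests. Their sets of forbidden literals have at most $2q(x+1)^\ell$ traces on any $x$ literals, so they form a system of bounded VC-dimension. By duality and closure under bounded unions,
\begin{equation}\label{eq:vc}
 \text{the sets $\{\tau:\tau\text{ hits }O\}$, for sets $O$ of at most $k$ literals, have bounded VC-dimension.}
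\end{equation}

A list assignment $L$ on $V$ is \emph{consistent} if, whenever $v,v'$ are adjacent, each color in $L(v)$ has an $H$-neighbor in $L(v')$. Unions of consistent assignments are consistent. So for a collection $T$ of tests there is a largest consistent assignment $L_T$ containing no literal forbidden by $T$. It can be computed by repeatedly deleting colors. A coloring of $G$ satisfies $T$ if and only if it respects $L_T$.

We call $T$ \emph{feasible} if no list in $L_T$ is empty, and \emph{satisfiable} if some coloring of $G$ satisfies it. A \emph{region} of a feasible $T$ is the vertex set of a component of the subgraph induced by $\{v:|L_T(v)|\ge2\}$. By consistency, an edge with an endpoint whose list has size one imposes no further constraint. Hence the colorings satisfying $T$ are obtained by coloring the regions independently from their lists and giving each other vertex its only color.

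A \emph{description} is a sequence $T$ of at most $M$ tests with the following property:
\begin{equation}\label{eq:order}
 \parbox{0.85\textwidth}{for each neighborhood test $(Z,a)$ in $T$ and each $y$ in its sample, at most $2\eps M$ earlier tests of $T$ forbid $(y,a)$.}
\end{equation}
A \emph{state} is a pair $(T,U)$, where $T$ is a feasible description and $U$ is a region of $T$. There are polynomially many states. We compare them lexicographically by $(|U|,|T|)$. Our goal is to compute
\[
 \val(T,U)=\sum_\phi\prod_{v\in U}w(v,\phi(v)),
\]
where $\phi$ ranges over the colorings of $G[U]$ that respect $L_T$.

\paragraph{Separating a long description.}
Until the end of the proof of Lemma~\ref{lem:identity}, we fix a description $T=(\tau_1,\ldots,\tau_M)$ of maximum length.

By~\eqref{eq:vc} and Theorem~\ref{thm:vc}, there are a constant $h_0$ and a collection $T_0$ of at most $h_0$ tests of $T$ such that
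\begin{equation}\label{eq:light}
 \text{each literal not forbidden by $T_0$ is forbidden by fewer than $\eps M/k$ tests of $T$.}
\end{equation}
We find $T_0$ by exhaustive search. For a color $c$, let $X_c$ be the set of vertices $y$ such that $T_0$ does not forbid $(y,c)$. The \emph{fresh} tests are all point tests and the neighborhood tests $(Z,c)$ with $Z\in\cN(X_c)$. For each of the latter we fix one sample contained in $X_c$.

Let $J$ be the set of indices of the tests of a most frequent type in $T$, so $|J|\ge M/(2q)$. For $i\in J$ write $\tau_i=(Z_i,a)$. If these are neighborhood tests, let $Y_i$ be their samples. A \emph{link} for a pair $(i,j)\in J^2$ consists of an induced path $P$ that starts in $Z_i$ and ends in $Z_j$, and a set $O$ of literals that is not hit by any test of $T_0$ and is formed as follows:
\begin{itemize}
\item for each $v\in V(P)$, we take two literals $(v,c),(v,c')$ with $c\ne c'$;
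\item in the case of neighborhood tests, for each $y\in Y_j$ adjacent to the last vertex of $P$, we also take one literal $(y,b)$ with $b\ne a$.
\end{itemize}
The path may have a single vertex. We have $|O|\le k$, and all links can be listed in polynomial time. A collection of tests \emph{cuts} $(i,j)$ if the set $O$ of every link for $(i,j)$ is hit by one of them.

\begin{lemma}\label{lem:separation}
There is a constant $h$, independent of $M$, such that every coloring $f$ of $G$ satisfying $T$ also satisfies some $h$-tuple of fresh tests that cuts at least $\eps|J|^2$ pairs.
\end{lemma}
\begin{proof}
Put
\[
 \beta=\frac{\eps}{4k^2q^2},\qquad
 \gamma=\min\Bigl(\frac\beta2,\frac1{2m}\Bigr),\qquad
 \rho=\frac{\gamma^d\beta}{4}.
\]
Let $\cV$ be the nonempty set of fresh tests satisfied by $f$. Given a distribution $\nu$ on $\cV$, call a pair \emph{covered} if each of its links is hit with probability at least $\eps\rho$. If some $\nu$ covers at least $\eps|J|^2$ pairs, then the lemma follows from~\eqref{eq:vc} and Theorem~\ref{thm:vc} with $\delta=\eps\rho$. This defines $h$; we repeat tests if the tuple is too short. So suppose that there is no such $\nu$.

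A \emph{rule} assigns to each pair either one of its links or a failure. For a rule and a test $\tau\in\cV$, consider the cost
\[
 \Pr[\tau\text{ hits the chosen link}]+\rho\Pr[\text{failure}],
\]
where the pair is uniform in $J^2$. Against any $\nu$, we can fail on the covered pairs and choose a link hit with probability less than $\eps\rho$ for each other pair. The expected cost is then at most $2\eps\rho$. By the minimax theorem, some random rule has expected cost at most $2\eps\rho$ against every $\tau\in\cV$. Apply it to an independent uniform pair, and let $O$ be the resulting set of literals, with $O=\emptyset$ on failure. Then
\begin{equation}\label{eq:random}
 \Pr[\text{failure}]\le2\eps,\qquad
 \Pr[\tau\text{ hits }O]\le\rho\quad\text{for all }\tau\in\cV.
\end{equation}

Literals $(v,c)$ and $(v',c')$ \emph{conflict} if $v=v'$ and $c\ne c'$, or if $vv'\in E(G)$ and $cc'\notin E(H)$. Two sets of literals conflict if a literal of one conflicts with a literal of the other.

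\begin{claim}\label{clm:sparse}
Two independent copies $O,O'$ conflict with probability at most $\eps$.
\end{claim}
\begin{claimproof}
If they conflict at a common vertex $v$, then the point test $(\{v\},f(v))$ hits one of them. Each set involves at most $k$ vertices, so by~\eqref{eq:random} this has probability at most $2k\rho\le\eps/2$.

Suppose that they conflict along an edge with probability more than $\eps/2$. Define $\mu_c(v)=\Pr[(v,c)\in O]/k$. These numbers sum to at most one. A test forbidding $(v,c)$ for all $v$ in a set $A$ hits $O$ with probability at least $\mu_c(A)$. By counting conflicting pairs of literals, there are colors $b,c$, possibly equal, with $bc\notin E(H)$ and
\[
 \sum_y\mu_b(y)\,\mu_c(N(y))\ge2\beta.
\]
Let $X=\{y:\mu_b(y)>0,\ \mu_c(N(y))\ge\beta\}$. Then $\mu_b(X)\ge\beta$. Also $X\subseteq X_b$, since $T_0$ hits no link.

Apply Lemma~\ref{lem:good} to $\mu_b$, $X$, and $\gamma$, obtaining $X'$ and $Z$. Averaging $\mu_c(N(y))$ over $y\in X'$ with weights $\mu_b$ gives $\beta\le\mu_c(Z)+\gamma$. So the fresh neighborhood test $(Z,b)$ hits $O$ with probability at least $\beta/2>\rho$. By~\eqref{eq:random}, $f$ violates it. Thus some $z\in Z$ has $f(z)\notin N_H(b)$.

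The neighborhood test $(N(z),f(z))$ is satisfied by $f$. It is fresh, as $z\in X_{f(z)}$. It forbids $(y,b)$ for all $y\in N(z)$, so it hits $O$ with probability at least $(1-\gamma)\mu_b(X')\ge\gamma^d\beta/2>\rho$. This contradicts~\eqref{eq:random}.
\end{claimproof}

Choose $i_0,\ldots,i_t\in J$ uniformly and independently. For $r=1,\ldots,t$, apply an independent copy of the random rule to $(i_{r-1},i_r)$, obtaining a link $(P^r,O_r)$ or a failure. In the case of point tests, let $Q_r=V(P^r)$. In the case of neighborhood tests, choose also a uniform $y_r\in Y_{i_r}$, and let $Q_r=V(P^r)\cup\{y_r\}$.

Call $r,r'$ \emph{distant} if $|r-r'|\ge2$. For distant $r,r'$, the data attached to $r$, including $i_r$, are independent of those attached to $r'$. Consider the following bad events, where $r,r'$ are distant. Events (B3)--(B6) concern neighborhood tests only.
\begin{enumerate}[(B1)]
\item The $r$-th rule fails. This has probability at most $2\eps$.
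\item $O_r$ and $O_{r'}$ conflict. This has probability at most $\eps$, by Claim~\ref{clm:sparse}.
\item $y_r$ is nonadjacent to the last vertex of $P^r$ or, for $r<t$, to the first vertex of $P^{r+1}$. Both vertices are in $Z_{i_r}$, so this has probability at most $2\eps$.
\item $y_r$ has a neighbor in $Q_{r'}\setminus Z_{i_r}$. As $|Q_{r'}|\le t$, this has probability at most $t\eps$.
\item $\tau_{i_r}$ hits $O_{r'}$. By~\eqref{eq:light}, this has probability at most $\eps M/|J|\le2q\eps$.
\item Either $i_r=i_{r'}$, or $i_r<i_{r'}$ and $\tau_{i_r}$ forbids $(y_{r'},a)$. By~\eqref{eq:order}, this has probability at most $(1+2\eps M)/|J|\le6q\eps$.
\end{enumerate}
The total is at most $\bigl(4t+t^2(1+t+8q)\bigr)\eps<1$. Fix an outcome with no bad event. Each $Q_r$ is then connected, and consecutive sets touch.

\begin{claim}\label{clm:distant}
If $r,r'$ are distant, then $Q_r$ and $Q_{r'}$ do not touch.
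\end{claim}
\begin{claimproof}
Each path vertex carries two colors, and $H$ is square-free. So if the two paths touched, then $O_r$ and $O_{r'}$ would conflict. This settles the case of point tests.

For neighborhood tests, (B3) does not occur, so there are literals $(y_r,b)\in O_r$ and $(y_{r'},b')\in O_{r'}$ with $b,b'\ne a$. Let $z\in V(P^{r'})$. If $z=y_r$, then one of the two colors of $z$ differs from $b$, which is a conflict. Suppose that $z$ is adjacent to $y_r$. As (B4) and (B5) do not occur, both colors of $z$ belong to $N_H(a)$. Since $b\ne a$, one of them is not in $N_H(b)$, which is again a conflict. So $\{y_r\}$ does not touch $P^{r'}$, and symmetrically $\{y_{r'}\}$ does not touch $P^r$. In particular, $y_r\ne y_{r'}$.

Finally, suppose that $y_ry_{r'}$ is an edge. As (B4) does not occur, $y_{r'}\in Z_{i_r}$ and $y_r\in Z_{i_{r'}}$. If $a$ has no loop, then $\tau_{i_r}$ forbids $(y_{r'},a)$ and $\tau_{i_{r'}}$ forbids $(y_r,a)$. So (B6) occurs for $(r,r')$ or for $(r',r)$, a contradiction. Suppose that $a$ has a loop. We have $b,b'\in N_H(a)$, as (B5) does not occur, and $bb'\in E(H)$, as (B2) does not occur. Then the distinct colors $a,b$ have two distinct common neighbors $a,b'$, a contradiction.
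\end{claimproof}

The set $Q=Q_1\cup\dots\cup Q_t$ is connected. Label each of its vertices by the index of a set containing it, in such a way that the labels $1$ and $t$ are used. By Claim~\ref{clm:distant}, the labels of adjacent vertices differ by at most one. So a shortest path in $G[Q]$ from a vertex labeled $1$ to a vertex labeled $t$ has at least $t$ vertices. This path is induced, a contradiction.
\end{proof}

The \emph{rank} of an $h$-tuple of tests is the sum of their ranks; it is less than $hd$. A \emph{certificate} is an $h$-tuple of fresh tests that cuts at least
\begin{equation}\label{eq:cert}
 \eps\Bigl(1-\frac{r}{2hd}\Bigr)|J|^2
\end{equation}
pairs, where $r$ is its rank. Every certificate cuts at least $\eps|J|^2/2$ pairs. By Lemma~\ref{lem:separation}, every coloring satisfying $T$ satisfies some certificate. All certificates can be listed in polynomial time.

\paragraph{Forgetting old tests.}
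We now show that imposing a few certificates shortens the description of every region.

\begin{lemma}\label{lem:forget}
Let $S$ be the union of at least one and at most $R$ certificates, and suppose that $T\cup S$ is feasible. For every region $U'$ of $T\cup S$, we can compute in polynomial time a state $(T',U')$ such that $T'\subseteq T\cup S$, $|T'|<M$, and $L_{T'}=L_{T\cup S}$ on $U'$.
\end{lemma}
\begin{proof}
Put $L=L_{T_0\cup S}$, and let $K$ be the region of $T_0\cup S$ that contains $U'$. Call a test of $T$ \emph{relevant} if it forbids a literal $(v,c)$ with $v\in K$ and $c\in L(v)$. Let $T'$ consist of the relevant tests and the tests of $T_0$, in their original order, followed by the tests of $S$.

\begin{claim}
$L_{T'}=L_{T\cup S}$ on $K$ and on all neighbors of $K$.
\end{claim}
\begin{claimproof}
At every vertex we have $\emptyset\ne L_{T\cup S}\subseteq L_{T'}\subseteq L$. A vertex outside $K$ with a neighbor in $K$ has a list of size one in $L$, so the three lists coincide there. Let $L'$ equal $L_{T'}$ on $K$ and $L_{T\cup S}$ elsewhere. Then $L'$ is consistent. It contains no literal forbidden by $T\cup S$, because the omitted tests are not relevant. By maximality, $L'\subseteq L_{T\cup S}$.
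\end{claimproof}

Hence $U'$ is a region of $T'$, with the required lists.

\begin{claim}\label{clm:relevant}
If $i,j\in J$ and $\tau_i,\tau_j$ are relevant, then $S$ does not cut $(i,j)$.
\end{claim}
\begin{claimproof}
Take literals $(v,c)$ and $(v',c')$ witnessing the relevance of $\tau_i$ and $\tau_j$. Take an induced path from $v$ to $v'$ in $G[K]$, and two colors from $L$ at each of its vertices. In the case of neighborhood tests, $c'\notin N_H(a)$. By consistency, each neighbor $y\in Y_j$ of $v'$ has a color $b\in L(y)$ adjacent to $c'$, and necessarily $b\ne a$. We obtain a link with all its literals in $L$, so no test of $S$ hits it.
\end{claimproof}

Suppose that $x$ indices of $J$ correspond to relevant tests. By Claim~\ref{clm:relevant}, $x^2\le(1-\eps/2)|J|^2$, so $x\le(1-\eps/4)|J|$. Together with~\eqref{eq:M}, this gives
\[
 |T'|\le M-\frac{\eps M}{8q}+h_0+Rh<M.
\]
It remains to check~\eqref{eq:order}. The old tests inherit it from $T$. Let $y$ belong to the sample of a neighborhood test $(Z,c)$ from $S$. Then $y\in X_c$. By~\eqref{eq:light} and~\eqref{eq:M}, at most $\eps M/k+Rh\le2\eps M$ tests of $T'$ forbid $(y,c)$.
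\end{proof}

\paragraph{From a cover to an identity.}
Let $F_1,\ldots,F_s$ be finite sets. A nonempty $\sigma\subseteq\{1,\ldots,s\}$ is \emph{rooted} if there are no $j\in\sigma$ and $i<j$ such that
\[
 F_i\subseteq\bigcup\{F_{j'}:j'\in\sigma,\ j'\ge j\}.
\]
The next lemma is the counting form of Lyubeznik's construction~\cite{Ly}.

\begin{lemma}\label{lem:rooted}
Let $\Phi$ be a set disjoint from at least one $F_i$. Then $\sum_\sigma(-1)^{|\sigma|+1}=1$, where the sum is over the rooted sets $\sigma$ such that $\Phi$ is disjoint from $F_j$ for all $j\in\sigma$.
\end{lemma}
\begin{proof}
Let $i$ be the least index with $F_i\cap\Phi=\emptyset$. All sets in the sum consist of indices at least $i$, and $\{i\}$ is one of them. If $\sigma$ appears and $i\notin\sigma$, then $\sigma\cup\{i\}$ appears too. Indeed, every $F_{i'}$ with $i'<i$ meets $\Phi$, so it is not contained in a union of sets disjoint from $\Phi$. Conversely, if $\sigma\ne\{i\}$ appears and contains $i$, then $\sigma\setminus\{i\}$ appears. So all terms except $\{i\}$ cancel in pairs.
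\end{proof}

The following lemma is what makes exact counting possible. We say that $f$ \emph{satisfies $S$ outside $U$} if $S$ forbids no literal $(v,f(v))$ with $v\notin U$. Square brackets denote the indicator of a statement.

\begin{lemma}\label{lem:identity}
There is a constant $R$, independent of $M$, with the following property. Let $\cS$ be the family of unions of at least one and at most $R$ certificates. Given $U\subseteq V$ and a coloring $f$ of $G$, we can compute in polynomial time integers $(c_S)_{S\in\cS}$ such that
\begin{equation}\label{eq:identity}
 \sum_{S\in\cS}c_S\,[\phi\text{ satisfies }S]=1
\end{equation}
for every coloring $\phi$ of $G$ that satisfies $T$ and equals $f$ outside $U$. Moreover, $c_S=0$ unless $f$ satisfies $S$ outside $U$.
\end{lemma}
\begin{proof}
List without repetition the certificates that $f$ satisfies outside $U$, in nonincreasing order of rank. Let $F_i$ be the set of literals forbidden by the $i$-th one. Each $\phi$ as in the statement satisfies some certificate, and this certificate is on the list. So Lemma~\ref{lem:rooted} applies to $\Phi=\{(v,\phi(v)):v\in V\}$. It suffices to show that rooted sets have bounded size, since we can then enumerate them and collect their signs.

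Fix a constant $p$ with
\[
 p>u(m+2),\qquad p>hud+1,\qquad \frac{khu}{p}\le\frac{\eps}{2hd}.
\]
Let $R=(2qd)^h\cdot R_0(h,p,\ell)$, and suppose that a rooted set $\sigma$ has at least $R$ elements. By the pigeonhole principle and Lemma~\ref{lem:sunflower}, it contains the indices of $p$ distinct certificates $C_1,\ldots,C_p$ such that, in each coordinate, their tests have the same type and the same rank, and their sets have a center. Let $C^*$ be the tuple with these types and these centers. We show that $C^*$ is on the list and precedes all of $C_1,\ldots,C_p$.

\begin{claim}
$C^*$ consists of fresh tests, and each literal it forbids is forbidden by some $C_i$.
\end{claim}
\begin{claimproof}
Consider one coordinate, with center $Z^*$. By~\eqref{eq:center}, on every set of at most $m+2$ vertices, $Z^*$ agrees with one of the $p$ sets. So if these sets have size at most one, then so does $Z^*$. If they belong to $\cN(X_c)$, then so does $Z^*$. In both cases $Z^*$ is contained in their union.
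\end{claimproof}

\begin{claim}\label{clm:rankup}
The rank of $C^*$ is larger than the common rank of $C_1,\ldots,C_p$.
\end{claim}
\begin{claimproof}
Consider a coordinate with center $Z^*$ in which the $p$ sets have rank $j$. If at most $ud$ of them differ from $Z^*$, then $Z^*$ is one of them and has rank $j$. Otherwise, by~\eqref{eq:center}, on every set of at most $d$ vertices $Z^*$ agrees with one of the sets that differ from it. Then $Z^*$ has rank at least $j+1$. At most one $C_i$ equals $C^*$, and $(p-1)/h>ud$. So the second case occurs in some coordinate.
\end{claimproof}

\begin{claim}
$C^*$ is a certificate.
\end{claim}
\begin{claimproof}
Consider a pair not cut by $C^*$, and a link for it that $C^*$ does not hit. By~\eqref{eq:center}, all but at most $khu$ of the tuples $C_i$ agree with $C^*$, in every coordinate, on the vertices occurring in this link. So at most $khu$ of them cut the pair. By double counting, the number of pairs cut by $C^*$ is at least the average number cut by $C_1,\ldots,C_p$, minus
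\[
 \frac{khu}{p}|J|^2\le\frac{\eps}{2hd}|J|^2.
\]
By Claim~\ref{clm:rankup}, the requirement~\eqref{eq:cert} for $C^*$ is lower by at least this amount.
\end{claimproof}

Since $C^*$ forbids only literals forbidden by $C_1,\ldots,C_p$, the coloring $f$ satisfies it outside $U$. So $C^*$ is on the list, and it precedes all of $C_1,\ldots,C_p$. Take $j$ to be the least index of these $p$ certificates and $i$ to be the index of $C^*$. This pair shows that $\sigma$ is not rooted, a contradiction.
\end{proof}

\paragraph{Wrapping up the proof.}
We can now describe the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To each state $(T,U)$ we assign a family $\cS$ of collections of tests. If $|T|=M$, we take the family of Lemma~\ref{lem:identity}. If $|T|<M$, we pick $v\in U$, and for each color $c$ we take the collection consisting of the point test $(\{v\},c)$. In both cases $\cS$ can be computed in polynomial time and has the following properties.
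\begin{enumerate}[(S1)]
\item Every coloring satisfying $T$ satisfies some $S\in\cS$.
\item If $S\in\cS$ and $T\cup S$ is feasible, then for each region $U'\subseteq U$ of $T\cup S$ we can compute a state $(T',U')$ smaller than $(T,U)$, with $T'\subseteq T\cup S$ and $L_{T'}=L_{T\cup S}$ on $U'$. We call these states the \emph{children} for $S$.
\item Given a coloring $f$ satisfying $T$, we can compute coefficients as in Lemma~\ref{lem:identity}.
\end{enumerate}
For $|T|=M$, these follow from Lemmas~\ref{lem:separation}, \ref{lem:forget}, and~\ref{lem:identity}. For $|T|<M$, we append the point test to $T$, note that $v\notin U'$, and let all coefficients be $1$.

We make two passes through the states, each in increasing order.

\smallskip
\emph{First pass: finding colorings.}
For a state $(T,U)$, we look for $S\in\cS$ such that $T\cup S$ is feasible and a coloring has been stored for every child. If there is such an $S$, we combine these colorings and give each remaining vertex of $U$ its only color in $L_{T\cup S}$. We store the result, which is a coloring of $G[U]$ respecting $L_T$.

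If $T$ is satisfiable, then a coloring is stored. Indeed, by (S1) some $T\cup S$ is satisfiable. The descriptions of its children are then satisfiable, and induction applies. So after this pass we know which descriptions are satisfiable: they are the feasible ones with a stored coloring for each region. For each of them we also have a coloring $f_T$ of $G$ satisfying it.

\smallskip
\emph{Second pass: counting.}
We compute $\val(T,U)$ for all states with $T$ satisfiable. Apply (S3) with $f=f_T$. Every coloring of $G[U]$ respecting $L_T$ extends by $f$ to a coloring of $G$ satisfying $T$. Multiplying~\eqref{eq:identity} by its weight and summing, we obtain
\[
 \val(T,U)=\sum_{S:\,c_S\ne0}c_SW_S,
\]
where $W_S$ is the total weight of those colorings of $G[U]$ that respect $L_T$ and whose extension satisfies $S$.

Fix $S$ with $c_S\ne0$. Since $f$ satisfies $S$ outside $U$, the colorings counted by $W_S$ are exactly the colorings of $G[U]$ that respect $L_{T\cup S}$. If one exists, then $T\cup S$ is satisfiable, and so are the descriptions of all children. Hence $W_S=0$ if $T\cup S$ is infeasible or some child has an unsatisfiable description. In the remaining case the values of all children are already known. Then $W_S$ is their product, multiplied by $w(v,c)$ for each $v\in U$ with $L_{T\cup S}(v)=\{c\}$.

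Finally, consider the empty description. If it is unsatisfiable, then $\hom_w(G,H)=0$. Otherwise, $\hom_w(G,H)$ is the product of the values of its regions and the weights of the forced colors of the other vertices.

There are polynomially many states, and each needs polynomially many arithmetic operations. Every stored value is a sum of at most $q^n$ products of distinct entries of $w$, so it has polynomial bit size. The algorithm therefore runs in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dicho}]
If $F$ is a linear forest, then $F$-free graphs are $P_t$-free for some $t$. For independent sets, let $H$ be an edge with a loop at one end. Give the looped color weight $1$ and the other color weight $x$. Theorem~\ref{thm:main} evaluates the independence polynomial at $x$, and interpolation gives its coefficients.

For 3-colorings, we return $0$ if $G$ contains $K_4$. Otherwise, consider a ladder of large order in $G$. The vertices $x_i$ are distinct, the vertices $y_j$ are distinct, and $x_i\ne y_i$. So we can keep a third of the indices and make the two sides disjoint. By Ramsey's theorem, we can then make both sides independent, which gives a large induced half graph. Thus the ladders in $G$ have bounded order, and Theorem~\ref{thm:main} applies with $H=K_3$.

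If $F$ is not a linear forest, then it contains a cycle or an induced claw. Classes of bounded degree are edge-stable. \textsc{3-Coloring} is \textsf{NP}-hard for graphs of bounded degree and large girth~\cite{EHK}, and for line graphs of cubic graphs~\cite{Hol}. \textsc{Independent Set} is \textsf{NP}-hard for subcubic graphs~\cite{GJS}, and stays so for large girth after repeated double subdivision of the edges~\cite{Po}. Finally, counting matchings in graphs of bounded degree is \textsf{\#P}-hard~\cite{Va}. This is the same as counting independent sets in their line graphs, which are claw-free.
\end{proof}

\section{Hardness of \textsc{Independent Set} in edge-stable $K_{1,3}(4)$-free graphs}

In \textsc{Multicolored Subgraph Isomorphism} we are given a pattern graph $F$ on the vertices $1,\ldots,r$ and a host graph whose vertices are partitioned into $V^1,\ldots,V^r$. We ask for vertices $v_i\in V^i$ such that $v_iv_j$ is an edge for every $ij\in E(F)$. For subcubic patterns this problem is \textsf{W[1]}-hard with parameter $r$, and under the ETH it has no algorithm with running time $f(r)\cdot n^{o(r/\log r)}$; see~\cite{Marx} and~\cite[Theorem 2.3]{Rz}.

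\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take such an instance, where we may assume that $F$ has no isolated vertices. For each edge $e=ij$ of $F$ we introduce three cliques, called \emph{parts}: a copy $A_{i,e}$ of $V^i$, a copy $A_{j,e}$ of $V^j$, and a set $B_e$ with one vertex for each host edge between $V^i$ and $V^j$. Each vertex of $A_{i,e}\cup B_e$ specifies an element of $V^i$.

The part $A_{i,e}$ is \emph{linked} to $B_e$, and to $A_{i,e'}$ for every other edge $e'$ at $i$. Between two such parts we join the vertices that specify different elements of $V^i$. There are no other edges. Call the resulting graph $G$, and let $k=3|E(F)|\le9r/2$ be the number of parts.

An independent set of size $k$ has one vertex in each part, and these vertices specify a single element of each $V^i$. So such sets correspond to the solutions of the given instance. It remains to verify the three structural properties. As $G$ has no independent set of size $k+1$, it is $P_{2k+1}$-free.

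\begin{claim}
$G$ has no ladder of order $33$.
\end{claim}
\begin{claimproof}
Each part is linked to at most three others. In a ladder of order $33$, all $y_j$ are adjacent to $x_1$ and all $x_i$ are adjacent to $y_{33}$. So each side meets at most four parts. Hence there is a ladder of order three with $x_1,x_2,x_3$ in one part and $y_1,y_2,y_3$ in one part. These two parts are equal or linked. Nonadjacency between them means equality of labels, where the label is the vertex itself in the first case and the specified element of $V^i$ in the second. The pairs $x_2y_1$, $x_3y_1$, and $x_3y_2$ are nonadjacent, so $x_2y_2$ is nonadjacent too, a contradiction.
\end{claimproof}

\begin{claim}
$G$ is $K_{1,3}(4)$-free.
\end{claim}
\begin{claimproof}
Suppose otherwise. A clique of $G$ meets at most three parts, so each of the three leaf cliques has two vertices in a common part. Call these parts $W_1,W_2,W_3$. They are distinct, since there are no edges between the leaf cliques. Let $W$ be the part of some vertex of the central clique. Each $W_j$ is equal or linked to $W$.

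Two of $W_1,W_2,W_3$ are linked to each other. This is clear if one of them is $W$. Otherwise $W$ is linked to three parts, so it is some $A_{i,e}$, and two of the three are the other copies of $V^i$.

Of two linked parts, at least one is a copy of some $V^i$. The two chosen vertices in this copy specify different elements, so every vertex of the other part is adjacent to at least one of them. This gives an edge between two leaf cliques, a contradiction.
\end{claimproof}

The graph $G$ is built in polynomial time and $k=O(r)$, so both lower bounds follow.
\end{proof}

\end{document}
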